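\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{pb}{Problem}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Done}{\mathsf{Done}}
\newcommand{\Obf}{\mathcal{O}}
\newcommand{\Seal}{\mathsf{Seal}}
\newcommand{\bx}{\bar{x}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title{The Absent Are Always Wrong:\\ Fair Leader Election in a Constant Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A protocol that elects a leader among $n$ agents is \emph{game-theoretically fair} if every honest agent wins with probability at least $1/n$, up to a negligible error, even when all the others collude.
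The fastest known protocol with this property is a knock-out tournament, which takes $\Theta(\log n)$ rounds.
That bound is optimal for commit-and-reveal protocols, and the general case has been open.
We show that a constant number of rounds is enough, with no trusted setup, assuming sub-exponentially secure indistinguishability obfuscation and trapdoor permutations, and collision-resistant hashing.
Without obfuscation or sub-exponential hardness, we obtain $O(\log n/\log\log n)$ rounds against arbitrary coalitions, and a constant number of rounds whenever a constant fraction of the agents is honest.
In the latter setting, the fastest previous protocol took $O(\log^* n)$ rounds and was only approximately fair.
\end{abstract}

\section{Introduction}

\emph{Leader election} is the task of choosing one of $n$ agents at random, when the agents trust neither each other nor any outside source of randomness.
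It arises when a lottery is drawn, or when the author of the next block of a ledger is designated.
In such applications, being elected is a reward.
An agent who follows the rules should therefore keep their chance of $1/n$, whatever the other agents do.

For two agents, Blum's coin toss~\cite{Blum} achieves this, provided that an agent who stops responding is declared the loser.
For $n$ agents, one can arrange such duels in a binary tree, which takes $\Theta(\log n)$ rounds.
Chung, Chan, Wen and Shi~\cite{CCWS} began the study of whether that many rounds are needed.
Faster protocols have been found, but they give up exact fairness and limit the size of coalitions.
Lower bounds have been proved too, but only for protocols of a restricted shape.
To the best of our knowledge, the following question has remained open.

\begin{pb}\label{pb:main}
Is there an exactly fair leader election protocol with $o(\log n)$ rounds, when a majority of the agents may collude? Is there one with $O(1)$ rounds?
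\end{pb}

Under cryptographic assumptions, we answer both questions positively, even for coalitions of $n-1$ agents.

\subsection{Rationality in elections}

Without an honest majority, no protocol can prevent a coalition from changing the distribution of the outcome: Cleve~\cite{Cleve} showed that an $r$-round coin toss can always be biased by $\Omega(1/r)$.
A change of distribution is however not always an attack.
If the only thing that a coalition can do is to give away its own chances, then nobody else has a reason to complain.

This point of view was introduced for coin tossing by Chung, Guo, Lin, Pass and Shi~\cite{CGLPS}.
Brice, Raskin, Sassolas, Scerri and Van Den Bogaard~\cite{BRSSV} develop a general version of it for exchange protocols.
They call a protocol safe when no coalition can wrong an outsider without wronging one of its own members, and identify safe protocols with \emph{strong secure equilibria}.
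They also show, on a repeated exchange, that excluding deviators can replace a trusted third party.

\subsection{Approach and contributions}

Our approach resembles the way in which safe protocols are constructed in~\cite{BRSSV}.
There, a protocol is a strategy in a \emph{deviator game}, adapted from~\cite{Brenguier}, whose positions record the set of agents who have deviated so far.
That set only grows, so the game splits into one region per set.
The regions are exponentially many, but each has a short description.

Our election has a similar shape.
Each region is a small protocol, run by the agents who have not deviated, which produces a \emph{sealed ranking} of those agents.
A sealed ranking has two properties: a coalition cannot tell from it whether it is going to win, and once it exists, withdrawing cannot dislodge an honest winner.
Moving from one region to the next is thus harmless, but it takes time, and it may happen $n-1$ times.
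We therefore execute \emph{all the regions simultaneously}, and use the one in which the play ends.
As the regions share a short description, an agent can send their exponentially many messages as a single obfuscated program.

This yields three exactly fair protocols, none of which needs a trusted setup.
\begin{itemize}
\item The first takes $O(1)$ rounds and resists $n-1$ colluding agents (Theorem~\ref{thm:constant}). It uses sub-exponentially secure indistinguishability obfuscation.
\item The second takes $O(\log n/\log\log n)$ rounds and resists $n-1$ colluding agents (Theorem~\ref{thm:tree}). It uses only enhanced trapdoor permutations and collision-resistant hash functions.
\item The third, under the same assumptions as the second, takes $O(n/h)$ rounds when at least $h$ agents are honest (Theorem~\ref{thm:many}). This is a constant if, say, one agent in a hundred is honest.
\end{itemize}

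\subsection{Related works}

The tournament protocol is folklore, and is used for lotteries in~\cite{BZ,MB}.
Chung, Chan, Wen and Shi~\cite{CCWS} obtain approximate fairness in $O(\log\log n)$ rounds.
Komargodski, Matsuo, Shi and Wu~\cite{KMSW} reduce this to $O(\log^* n)$ rounds, with a winning probability of $(1-o(1))/n$ against coalitions of size $(1-o(1))n$.
On the negative side, an $\Omega(\log n)$ bound for exact fairness is proved in~\cite{CCWS}, for protocols in which every commitment is opened immediately.
For such commit-and-reveal protocols, Klein, Komargodski and Zhu~\cite{KKZ} extend it to coalitions of size $n^{\gamma}$, for any constant $\gamma>0$.
They also prove an $\Omega(\log n/\log\log n)$ bound for approximate fairness against very large coalitions.
Under our assumptions, none of these bounds holds for general protocols.

In the full-information model, $\log^* n+O(1)$ rounds suffice to elect an honest leader with constant probability, but an honest majority is required~\cite{Feige,RZ}.
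Constant-round lotteries can be built from timing assumptions~\cite{BN} or from monetary deposits~\cite{ADMM}; we use neither.

Several of our ingredients are borrowed.
Preparing a fallback for every subset of survivors is a technique from fair coin tossing~\cite{BOO}.
Obfuscating the next-message function of a protocol goes back to~\cite{GGHR}, and is used to remove interaction or a dealer in~\cite{ASY,HIJKSY}.
We analyze it by punctured programming~\cite{SW}.
Recovering the secret state of a deviator from shares comes from~\cite{GMW}, and restarting without identified deviators is classical (see~\cite{CHOR}).
Sealed rankings are reminiscent of order-revealing encryption~\cite{BLRSZZ}, and rest on the independence of relative ranks in a random order~\cite{Renyi}.
What is new is the observation that such a ranking makes deviations useless both before and after it is computed, and the protocols that follow.

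\section{The obstacles to a fast election}

Let Alice, Bob and Charlie each commit to a number modulo $3$, open the commitments, and let the sum designate the leader.
Suppose that Bob and Charlie collude.
They wait for Alice's opening, and if she is about to win, Charlie stays silent.
The natural response is to exclude Charlie and to start again.
Alice then has to win twice, and her chance falls to $1/6$.
Exclusion costs Charlie nothing here, since he had already lost.

\subsection{With a trusted dealer}

Suppose that a trusted dealer draws a random ranking of the agents beforehand.
For each pair of agents, the dealer splits the bit that says which of the two is ranked higher into two authenticated shares, and hands one to each.
The election then takes one round: everybody publishes their shares, and the leader is the best-ranked agent \emph{among those who did so}.
If Alice is first in the ranking, then she is first in every subset that contains her.
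Charlie's silence no longer harms her.

\subsection{Without a dealer}

The agents may replace the dealer by a secure computation, but any of them can interrupt it after seeing their shares.
What do Bob and Charlie know at that time?
They know which of the two is ranked above the other.
In both cases, Alice is first with probability $1/3$.
They can force a new draw, but they must decide to do so blindly, and Alice loses nothing.

The remaining obstacle is time, since a coalition can interrupt $n-1$ computations in a row by sacrificing one member each time.
Section~\ref{sec:protocols} removes that delay.

\section{General formalisms}

\subsection{Framework}

Let $\lambda$ be the security parameter.
The set of agents is $\Pi=\{1,\dots,n\}$, where $n$ is bounded by a polynomial in $\lambda$.
The agents run in probabilistic polynomial time, and communicate in synchronous rounds over an authenticated broadcast channel.
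There is no common random string, and no other setup.
We call this the \emph{plain model}.

A \emph{deviation} of a coalition $C\subsetneq\Pi$ is a non-uniform probabilistic polynomial-time algorithm that controls all the members of $C$.
The coalition is fixed before the protocol starts.
It may send arbitrary messages or none, and it is \emph{rushing}: in each round, it sees the messages of the other agents before choosing its own.
The agents outside $C$ are \emph{honest}.
An agent is \emph{elected} if all the honest agents output that agent's name.

\begin{defi}[Fair election]
A protocol is \emph{fair against coalitions of size $t$} if, for every deviation of a coalition $C$ with $|C|\le t$, there is a negligible function $\nu$ such that:
\begin{itemize}
\item some agent is elected with probability at least $1-\nu(\lambda)$;
\item each $j\notin C$ is elected with probability at least $1/n-\nu(\lambda)$.
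\end{itemize}
\end{defi}

\begin{rk}
This is the exact version of \emph{maximin fairness}~\cite{CCWS}.
By summing over the honest agents, the leader belongs to $C$ with probability at most $|C|/n+n\nu(\lambda)$, which is the other requirement of~\cite{CCWS}, \emph{cooperative strategy-proofness}.
With $C=\emptyset$, the leader is uniform up to a negligible error.
Thus, if an agent's payoff is their probability of being elected, a protocol that is fair against coalitions of size $n-1$ is a strong secure equilibrium in the sense of~\cite{BRSSV}, for efficient deviations and up to negligible terms.
\end{rk}

\subsection{Cryptographic ingredients}

Primitives are run with a parameter $\kappa$, polynomially related to $\lambda$.
They are secure against non-uniform adversaries, and we take them to be correct on every random tape.
A primitive is \emph{sub-exponentially secure} if, for some $\delta>0$ and all large $\kappa$, circuits of size $2^{\kappa^\delta}$ have advantage at most $2^{-\kappa^\delta}$ against it.

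An \emph{(indistinguishability) obfuscator} $\Obf$ is a probabilistic polynomial-time algorithm that maps a circuit to a program computing the same function.
If two circuits of the same size compute the same function, then their obfuscations must be indistinguishable.
We use two assumptions.

\begin{description}
\item[(A)] Enhanced trapdoor permutations and collision-resistant hash functions exist.
\item[(B)] Assumption (A) holds with sub-exponentially secure permutations, and there is a sub-exponentially secure obfuscator for all circuits.
\end{description}

Assumption (A) is the one used in~\cite{KMSW}.
For a construction of obfuscation from well-studied assumptions, see~\cite{JLS}.

Assumption (A) provides public-key encryption, and non-interactive commitments that are perfectly binding and computationally hiding.
It also provides \emph{puncturable pseudorandom functions}~\cite{GGM,SW} of any polynomial input and output lengths.
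Such a function $F$ has keys $K\in\{0,1\}^\kappa$.
For each input $T$, one can derive a key $K\{T\}$ that evaluates $F(K,\cdot)$ everywhere except at $T$, and $F(K,T)$ is indistinguishable from a uniform string given $K\{T\}$.
Finally, we need constant-round secure computation, but only against passive adversaries.

\begin{fact}[\cite{BMR,GMW}]\label{fact:mpc}
Under (A), there is a constant $R_0$ with the following property.
Given a set $T$ of agents and a circuit $f$ with one input $x_i$ for each $i\in T$, one can construct in polynomial time an $R_0$-round broadcast protocol such that:
\begin{itemize}
\item for all inputs $\bx$ and all random tapes, the value $f(\bx)$ can be read from the transcript;
\item for each $j\in T$, there is an efficient simulator which, for all $\bx$, given $(x_i)_{i\ne j}$ and $f(\bx)$, produces an output indistinguishable from the pair formed by the transcript and the tapes of $T\setminus\{j\}$, in an execution with uniform tapes.
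\end{itemize}
\end{fact}

Private channels are not needed in this statement, because the observer is the set of all agents but one.
The output is made public by a last round in which the agents announce it.
Under (B), the usual reductions make all these primitives sub-exponentially secure.

In each proof below, the distinguishers have a size bounded by a polynomial that depends only on the protocol and on the deviation.
We write $\epsilon=\epsilon(\kappa)$ for the largest advantage of a circuit of that size against any of the primitives involved.
It is always negligible.
Under (B), we have $\epsilon\le 2^{-\kappa^\delta}$ for large $\kappa$, where $\delta\in(0,1]$ does not depend on the deviation.

\subsection{About deviators}

As in~\cite{CCWS,KMSW}, we describe protocols in a model with \emph{ideal proofs}.
To prove a public $\mathsf{NP}$ statement, an agent privately hands a witness to an ideal functionality, which announces to everybody whether the witness is valid, and reveals nothing else.
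This functionality can be removed by Pass's bounded-concurrent secure computation.

\begin{fact}[\cite{Pass}, as used in~\cite{CCWS,KMSW}]\label{fact:zk}
Assume (A).
Every polynomial-time $r$-round protocol with ideal proofs can be compiled into a polynomial-time $O(r)$-round protocol in the plain model, with the following guarantee.
For every deviation from the compiled protocol, the same coalition has a deviation from the original one such that the joint outputs of the honest agents are indistinguishable in the two cases.
\end{fact}

The functionality of those works has one verifier and a public verdict, and a dishonest verifier cannot make an honest prover fail.
Ours is obtained by calling it in parallel with each other agent as the verifier.

By Fact~\ref{fact:zk}, it is enough to prove our theorems with ideal proofs, and we work in that model from now on.
An agent who omits a prescribed message, or whose proof is rejected, becomes a \emph{deviator} and is ignored from that round on.
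The other agents are \emph{active}.
The set of deviators is public, it only grows, and it never contains an honest agent.
In all our protocols, the leader is a function of public data, so the honest agents always agree.

In reductions, we play the role of the functionality.
We then see the witnesses of the coalition, and we can accept the proofs of honest agents without knowing their witnesses.

\section{Sealed rankings}

\subsection{Definition}

To compose elections, we need weights.
Consider $m$ \emph{candidates} $1,\dots,m$, with positive integer weights $w_1,\dots,w_m$ whose sum $W$ is at most $n$.
For a set $T$ of candidates, let $w(T)=\sum_{i\in T}w_i$.
Candidate $i$ owns $w_i$ \emph{tickets}.

An \emph{input} of candidate $i$ is a pair $x_i=(a_i,p_i)$.
Here, $a_i$ assigns a string $a_i(\theta)\in\{0,1\}^\kappa$ to each of the $W$ tickets $\theta$, and $p_i$ assigns a bit $p_i(k)$ to each candidate $k$.

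\begin{defi}[Sealed ranking]
Let $T$ be a nonempty set of candidates, with inputs $\bx=(x_i)_{i\in T}$.
Order the tickets $\theta$ of the members of $T$ by their \emph{value} $\bigoplus_{i\in T}a_i(\theta)$, breaking ties in a fixed way.
For $i,k\in T$, write $i\succ k$ if the best ticket of $i$ is above the best ticket of $k$.
The strict total order $\succ$ is the \emph{ranking} of $T$.
The \emph{sealed ranking} $\Seal_T(\bx)$ is the family of bits
\[
y_{ik}=\one[i\succ k]\oplus p_i(k)\oplus p_k(i),\qquad i,k\in T,\ i<k.
\]
\end{defi}

Given $\Seal_T(\bx)$ and the inputs of the members of a nonempty set $S\subseteq T$, anyone can recover the restriction of $\succ$ to $S$.
We call its maximum the \emph{winner among $S$}.
If $j$ is the maximum of $T$, then $j$ is the winner among every set $S$ that contains $j$.

For the rest of this section, we fix a set $T$, a candidate $j\in T$, and arbitrary inputs $(x_i)_{i\neq j}$.
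The input $x_j$ is drawn uniformly.
We write $\Top$ for the event that $j$ is the maximum of $T$, and we set $q=w_j/w(T)$.

\begin{lm}\label{lm:independent}
The pair $(\Seal_T(\bx),\one[\Top])$ is within statistical distance $W^2 2^{-\kappa}$ of a pair of independent random variables, the second of which equals $1$ with probability $q$.
\end{lm}

\begin{proof}
Since $a_j$ is uniform, the values of the tickets are uniform and independent.
They are distinct except with probability at most $W^22^{-\kappa}$, and given that they are distinct, the order of the tickets is uniform.
The bits $p_j(k)$ are independent of these values.
It is therefore enough to prove exact independence when the order of the tickets is uniform and independent of $p_j$.

In that case, $\Top$ has probability $q$.
Let $\omega$ be the order induced on the tickets that $j$ does not own.
Renaming those tickets preserves both the uniform distribution and the event $\Top$, and acts transitively on the possible values of $\omega$.
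Hence $\Top$ is independent of $\omega$.

The bits $y_{ik}$ with $j\notin\{i,k\}$ are functions of $\omega$.
Each of the other bits is masked by its own bit of $p_j$, so those bits are jointly uniform and independent of the whole order.
Thus $\Seal_T(\bx)$ is independent of $\Top$.
\end{proof}

\subsection{Computing a sealed ranking}

Our protocols will force dishonest agents to choose their random tapes in advance, but not to choose them uniformly.
One more round takes care of this.

\begin{lm}\label{lm:tapes}
There is a protocol $M_T$ with $R=R_0+1$ rounds such that:
\begin{itemize}
\item for all inputs and all tapes, $\Seal_T(\bx)$ can be read from the transcript;
\item for each $j\in T$, there is an efficient simulator which, for all $\bx$ and \emph{all} tapes $(\rho_i)_{i\ne j}$, given $(x_i,\rho_i)_{i\ne j}$ and $\Seal_T(\bx)$, produces an output indistinguishable from the transcript obtained with a uniform tape $\rho_j$.
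\end{itemize}
\end{lm}

\begin{proof}
The tape of agent $i$ consists of strings $s_i$ and $(s_{ik})_{k\in T}$.
In the first round, agent $i$ broadcasts $(s_{ik})_{k\in T}$.
The agents then run the protocol of Fact~\ref{fact:mpc} for $\Seal_T$, in which agent $k$ uses the tape $t_k=s_k\oplus\bigoplus_{i\in T}s_{ik}$.
The first property is inherited from that protocol.

Once $(\rho_i)_{i\neq j}$ is fixed, the map $\rho_j\mapsto((t_k)_{k\in T},s_{jj})$ is a bijection, so these strings are uniform and independent.
The simulator runs that of Fact~\ref{fact:mpc}, which yields $(t_k)_{k\ne j}$ and the last $R_0$ rounds.
It then solves for $(s_{jk})_{k\ne j}$, and draws $s_{jj}$ uniformly.
\end{proof}

We call $z_i=(x_i,\rho_i)$ the \emph{secret} of agent $i$, and we pad secrets to a length that does not depend on $T$.
The next lemma says that a decision based on the transcript is blind, even if the whole transcript is known.

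\begin{lm}\label{lm:blind}
Fix arbitrary secrets $(z_i)_{i\ne j}$, draw $z_j$ uniformly, and let $\tau$ be the resulting transcript of $M_T$.
For every randomized circuit $\mathcal D$ of polynomial size,
\[
\bigl|\Pr[\mathcal D(\tau)=1\text{ and }\Top]-q\Pr[\mathcal D(\tau)=1]\bigr|\le 2\epsilon+2W^22^{-\kappa}.
\]
\end{lm}

\begin{proof}
For each fixed $x_j$, the truth of $\Top$ is fixed, and replacing $\tau$ by the output of the simulator of Lemma~\ref{lm:tapes} changes the acceptance probability by at most $\epsilon$.
After averaging over $x_j$, each of the two probabilities has changed by at most $\epsilon$.

The answer of $\mathcal D$ is now a randomized function of $\Seal_T(\bx)$.
Replace $(\Seal_T(\bx),\one[\Top])$ by the independent pair of Lemma~\ref{lm:independent}.
This changes each probability by at most $W^22^{-\kappa}$, and makes the difference zero.
\end{proof}

\section{Protocols}\label{sec:protocols}

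\subsection{Results}

Table~\ref{tab:results} compares our protocols with the earlier ones.
All of them run in polynomial time in the plain model.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Protocol & Rounds & Coalition size & Fairness\\ \hline
Tournament & $O(\log n)$ & $n-1$ & exact\\
\cite{CCWS} & $O(\log\log n)$ & $(1-o(1))n$ & approximate\\
\cite{KMSW} & $O(\log^* n)$ & $(1-o(1))n$ & approximate\\ \hline
Theorem~\ref{thm:constant}, under (B) & $O(1)$ & $n-1$ & exact\\
Theorem~\ref{thm:tree}, under (A) & $O(\log n/\log\log n)$ & $n-1$ & exact\\
Theorem~\ref{thm:many}, under (A) & $O(n/h)$ & $n-h$ & exact\\ \hline
\end{tabular}
\caption{Round complexity of game-theoretically fair leader election.}
\label{tab:results}
\end{table}

\subsection{A tool: the deviator protocol}

We describe an election among $m$ weighted candidates.
Sets of candidates are identified with strings in $\{0,1\}^m$.
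Let $\Obf$ be an obfuscator for circuits with $m$ input bits, and let $F$ be a puncturable pseudorandom function from $\{0,1\}^m$ to secrets.
The protocol runs $M_T$ for every set $T$, with $F(K_i,T)$ as the secret of $i$.

\begin{defi}[Deviator protocol]
Let $A_r$ denote the set of candidates who are active at the end of round $r$.
\begin{itemize}
\item \emph{Round $0$.}
Each candidate $i$ draws a key $K_i$, broadcasts a commitment $c_i$ to it, and proves that they can open $c_i$.

\item \emph{Round $r$, for $1\le r\le R$.}
Each $i\in A_{r-1}$ builds a circuit $C_i^r$, which contains $K_i$, the set $A_{r-1}$, and the programs $P_k^s$ broadcast so far by the members of $A_{r-1}$.
On input $T$, it behaves as follows.
\begin{itemize}
\item If $i\notin T$ or $T\not\subseteq A_{r-1}$, it outputs $\bot$.
\item Otherwise, it outputs the $r$-th message of $i$ in $M_T$, for the secret $F(K_i,T)$ and the earlier messages $(P_k^s(T))_{k\in T,\,1\le s<r}$.
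\end{itemize}
Candidate $i$ broadcasts $P_i^r=\Obf(C_i^r)$, and proves that it was obtained in this way from the key committed in $c_i$.

\item \emph{Round $R+1$.}
Let $T^*=A_R$.
Each $i\in T^*$ opens $c_i$.
Let $S$ be the set of those who do so correctly.

\item \emph{Output.}
If $S=\emptyset$, the leader is candidate $1$.
Otherwise, the agents read the sealed ranking from the transcript $(P_k^r(T^*))_{k\in T^*,\,1\le r\le R}$, and compute the secrets $F(K_i,T^*)$ for $i\in S$.
The leader is the winner among $S$.
\end{itemize}
Each circuit $C_i^r$ is padded, so as to leave room for a punctured key and for one hard-wired pair of an input and an output.
\end{defi}

The circuits of round $r$ have a size polynomial in $\kappa$, $n$ and the size of the earlier programs.
As $R$ is a constant, the protocol runs in polynomial time.

For $k\in A_0$, perfect binding ensures that $c_k$ determines a unique key $K_k$, which is the one in the witness of round $0$.
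Since $\Obf$ is correct on every tape, an induction on $r$ gives the following property.
\begin{quote}
$(\ast)$ If $T\subseteq A_r$, then $(P_k^s(T))_{k\in T,\,1\le s\le r}$ is the transcript of the first $r$ rounds of $M_T$, with secrets $(F(K_k,T))_{k\in T}$.
\end{quote}
In particular, the output is well defined.

\begin{thm}\label{thm:deviator}
Under every deviation from the deviator protocol, each honest candidate $j$ is elected with probability at least
\[
\frac{w_j}{W}-2^m\cdot O\!\left(\epsilon+W^22^{-\kappa}\right).
\]
\end{thm}

\begin{proof}
We may assume that the coalition contains every agent except $j$, since it can simulate the other honest agents.

\begin{itemize}
\item \emph{Reduction to one region.}

For a set $T\ni j$, let $\Top_T$ be the event that $T\subseteq A_0$ and that $j$ is the maximum of the ranking of $T$ defined by the secrets $(F(K_k,T))_{k\in T}$.
Define
\[
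\Delta_T=\Pr[T^*=T\text{ and }\Top_T]-\frac{w_j}{w(T)}\Pr[T^*=T].
\]
We always have $j\in S\subseteq T^*$.
Therefore $j$ is elected whenever $\Top_{T^*}$ holds, whatever happens in round $R+1$.
As $w(T)\le W$, we obtain
\[
\Pr[j\text{ is elected}]\ \ge\ \sum_{T\ni j}\Pr[T^*=T\text{ and }\Top_T]\ \ge\ \frac{w_j}{W}-\sum_{T\ni j}|\Delta_T|.
\]
It remains to prove that $|\Delta_T|=O(\epsilon+W^22^{-\kappa})$ for each $T\ni j$.

Fix such a set $T$.
Both events in the definition of $\Delta_T$ are determined at the end of round $R$, so we stop the execution there, before $K_j$ is revealed.
Both can be tested efficiently, given $K_j$ and the witnesses of round $0$.
We now modify this experiment three times, and we always accept the proofs of $j$.

\item \emph{Hiding the key.}

Let $c_j$ be a commitment to $0^\kappa$, while $K_j$ is still used everywhere else.
The opening of $c_j$ is never used in the experiment.
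By the hiding property, $\Delta_T$ changes by at most $2\epsilon$.

\item \emph{Puncturing the programs.}

For $r=1,\dots,R$ in turn, let $v_r=C_j^r(T)$, and replace $C_j^r$ by the following circuit of the same size.
On input $T$, it outputs the hard-wired value $v_r$.
On the other inputs, it behaves as $C_j^r$, using $K_j\{T\}$ instead of $K_j$.

Once $K_j$ and the execution before round $r$ are fixed, these are two fixed circuits that compute the same function.
By the security of $\Obf$, each replacement changes $\Delta_T$ by at most $2\epsilon$.

\item \emph{Randomizing the secret.}

The experiment now depends on $K_j$ only through $K_j\{T\}$ and $z_j=F(K_j,T)$.
Replace $z_j$ by an independent uniform string, both in the values $v_r$ and in the definition of $\Top_T$.
By the security of $F$, this changes $\Delta_T$ by at most $2\epsilon$.

\item \emph{The choice of the region is blind.}

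In the resulting experiment, condition on $K_j\{T\}$ and on all of round $0$, including the state of the coalition and its witnesses.
The secret $z_j$ is still uniform.
If $T\not\subseteq A_0$, then $T^*\ne T$, and the contribution to $\Delta_T$ is zero.

Otherwise, the secrets $z_k=F(K_k,T)$ for $k\in T\setminus\{j\}$ are fixed.
Let $\tau$ be the complete transcript of $M_T$ with the secrets $(z_k)_{k\in T}$.
The induction that proves $(\ast)$ still applies to $T$, with the new secret $z_j$.
Hence $v_r$ is the $r$-th message of $j$ in $\tau$ if $T\subseteq A_{r-1}$, and it is $\bot$ otherwise.

The view of the coalition depends on $z_j$ only through these values.
So there is a randomized circuit $\mathcal D$ of polynomial size that, given $\tau$, runs rounds $1$ to $R$ and accepts if and only if $T^*=T$.
By Lemma~\ref{lm:blind}, the conditional value of $|\Delta_T|$ is at most $2\epsilon+2W^22^{-\kappa}$.
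\end{itemize}

We average over the conditioning and add the costs of the three modifications.
In the real protocol, this gives $|\Delta_T|\le(2R+6)\epsilon+2W^22^{-\kappa}$.
\end{proof}

\subsection{Against arbitrary coalitions}

\subsubsection{With obfuscation}

Sub-exponential security absorbs the factor $2^m$, which settles Problem~\ref{pb:main}.

\begin{thm}\label{thm:constant}
Under (B), there is a leader election protocol in the plain model that has $O(1)$ rounds and is fair against coalitions of size $n-1$.
\end{thm}

\begin{proof}
Run the deviator protocol with $m=n$, unit weights, and $\kappa=(n+\lambda)^{\lceil1/\delta\rceil}$.
Then $\kappa$ is polynomial in $\lambda$, and both $\epsilon$ and $2^{-\kappa}$ are at most $2^{-n-\lambda}$ for large $\lambda$.
By Theorem~\ref{thm:deviator}, each honest agent is elected with probability at least $1/n-O(n^22^{-\lambda})$.
The protocol has $R+2$ rounds, and we conclude by Fact~\ref{fact:zk}.
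\end{proof}

\subsubsection{Without obfuscation}

With logarithmically many candidates, the regions can simply be listed.
This allows a tournament in which each match has about $\log n$ participants.

\begin{thm}\label{thm:tree}
Under (A), there is a leader election protocol in the plain model that has $O(\log n/\log\log n)$ rounds and is fair against coalitions of size $n-1$.
\end{thm}

\begin{proof}
Let $\kappa=\lambda$ and $b=\max(2,\lceil\log_2 n\rceil)$, so that $2^b=O(n)$.

\begin{itemize}
\item \emph{One match.}

For $m\le b$, let $\Obf$ map a circuit with $m$ input bits to its truth table.
It runs in polynomial time, and its output depends only on the function computed, so it is an obfuscator.
By Theorem~\ref{thm:deviator}, we get a constant-round election among at most $b$ weighted candidates, in which an honest candidate $j$ wins with probability at least $w_j/W-\nu$.
The error $\nu=O(n\epsilon+n^32^{-\lambda})$ is negligible.

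\item \emph{The tournament.}

Place the agents at the leaves of a tree in which every node has at most $b$ children, and every leaf has depth $d=\lceil\log n/\log b\rceil$.
Let $|u|$ be the number of leaves below the node $u$.
The levels are processed from the bottom up, and the nodes of one level in parallel.
At the node $u$, the winners of its children play a match with fresh randomness, where the winner of the child $u'$ has weight $|u'|$.
Every match has a winner, and the winner at the root is the leader.
This takes $O(d)=O(\log n/\log\log n)$ rounds.

\item \emph{Fairness.}

Let $j$ be honest, and let $u_0,\dots,u_d$ be the path from its leaf to the root.
Fix any execution of the first $s-1$ levels in which $j$ wins at $u_{s-1}$.
That execution can be hard-wired into a deviation from the match at $u_s$.
This deviation can also simulate the other matches of the level, which do not involve $j$.
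So $j$ wins at $u_s$ with conditional probability at least $|u_{s-1}|/|u_s|-\nu$.
Consequently,
\[
\Pr[j\text{ is elected}]\ \ge\ \prod_{s=1}^d\frac{|u_{s-1}|}{|u_s|}-d\nu\ =\ \frac1n-d\nu .
\]
\end{itemize}
Fact~\ref{fact:zk} concludes the proof.
\end{proof}

\subsection{With many honest agents}

When at least $h$ agents are honest, we can make each change of region cost the coalition $h$ members.
The regions can then be visited one after the other.

We use Shamir's secret sharing~\cite{Shamir} with \emph{threshold} $t$: any $t$ shares determine the secret, and any $t-1$ shares have a distribution that does not depend on it.

\begin{defi}[Attempt]
Let $m$ be the number of agents who are active when the attempt starts.
All the weights are $1$, and only active agents send messages.
\begin{enumerate}
\item Each agent broadcasts a fresh public key, and proves that it is an output of the key generator.
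\item Each agent $i$ draws a uniform secret $z_i$, and shares it among the active agents with threshold $m-h+1$.
Agent $i$ broadcasts a commitment $c_i$ to $z_i$, together with each share encrypted under the key of its recipient, and proves that this was done correctly.
Let $T$ be the set of agents who are active after this round.
\item For $r=1,\dots,R$, the following two rounds take place.
\begin{enumerate}
\item Each agent $i$ broadcasts their $r$-th message in $M_T$, and proves that it agrees with $c_i$ and with the earlier messages.
\item For each $k\in T$ who is a deviator at this point, each agent broadcasts their share of $z_k$, with a proof of correct decryption.
Everybody reconstructs $z_k$, and computes the $r$-th message of $k$.
\end{enumerate}
\item Each agent $i$ opens $c_i$.
The leader is the winner among those who do so correctly.
\end{enumerate}
If at most $m-h$ agents are active at the end of some round of steps 1 to 3, then the attempt is \emph{abandoned} at once.
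\end{defi}

As long as the attempt is not abandoned, at least $m-h+1$ correct shares are published in step 3(b), so the reconstruction succeeds.

\begin{thm}\label{thm:many}
Under (A), for every $h$ with $1\le h\le n$, there is a leader election protocol in the plain model that has $O(n/h)$ rounds and is fair against coalitions of size $n-h$.
\end{thm}

\begin{proof}
Let $\kappa=\lambda$.
The agents make attempts until one of them reaches step 4, and deviators remain excluded from one attempt to the next.

\begin{itemize}
\item \emph{Number of rounds.}

An abandoned attempt creates at least $h$ new deviators, and there are at most $n-h$ deviators in total.
Hence there are at most $n/h$ attempts, each of at most $2R+3$ rounds, and exactly one of them reaches step 4.

\item \emph{One attempt.}

Let $j$ be honest, and fix an execution up to the start of an attempt.
Let $\Done$ be the event that this attempt reaches step 4.
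Let $\Top$ be the event that $j$ is the maximum of the ranking of $T$ defined by the committed secrets.
We claim that
\begin{equation}\label{eq:attempt}
\Pr[\Done\text{ and }\Top]\ \ge\ \frac1n\Pr[\Done]-\nu,\qquad\text{where }\nu=O(n\epsilon+n^22^{-\lambda}).
\end{equation}

Stop the execution before step 4, and accept all the proofs of honest agents.
An honest agent only ever decrypts shares of the secrets of deviators.
Those shares can be read from the witnesses that the deviators gave in step 2, so the experiment can be run without the decryption keys of honest agents.
We may therefore replace each share of $z_j$ addressed to an honest agent by a string of zeros, before it is encrypted.

The coalition has at most $m-h$ active members, so its shares have a distribution that does not depend on $z_j$.
We replace them by shares of zero.
Finally, we replace $c_j$ by a commitment to zero.
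The messages of $j$ in $M_T$ and the event $\Top$ are still computed from $z_j$.
These modifications change both probabilities in~\eqref{eq:attempt} by $O(n\epsilon)$.

Now condition on steps 1 and 2, and assume that the attempt has not been abandoned during them.
This fixes $T$ and $(z_k)_{k\in T\setminus\{j\}}$, and leaves $z_j$ uniform.
Let $\tau$ be the transcript of $M_T$ with these secrets.
By induction, every message of $M_T$ that is accepted or reconstructed in step 3 is the corresponding message of $\tau$.
As $j$ is never a deviator, step 3 depends on $z_j$ only through $\tau$.
So $\Done$ is decided by a randomized circuit of polynomial size with input $\tau$.
Lemma~\ref{lm:blind}, with $q=1/|T|\ge1/n$, gives~\eqref{eq:attempt}.

\item \emph{Fairness.}

If $\Done$ and $\Top$ hold in some attempt, then $j$ is elected.
Let $\Done_t$ be the event that the $t$-th attempt takes place and reaches step 4.
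These events partition the probability space.
Averaging~\eqref{eq:attempt} over the past and summing over $t$, we obtain
\[
\Pr[j\text{ is elected}]\ \ge\ \frac1n\sum_t\Pr[\Done_t]-n\nu\ =\ \frac1n-n\nu .
\]
\end{itemize}
Fact~\ref{fact:zk} concludes the proof.
\end{proof}

\section{Conclusion}

Exact game-theoretic fairness does not require a number of rounds that grows with the number of agents.
A sealed ranking ensures that deviators can wrong only themselves, and preparing one ranking for each possible set of deviators prevents them from causing delays.

Our constant-round protocol for a single honest agent relies on obfuscation, and is a feasibility result.
Under (A) alone, we reach only $O(\log n/\log\log n)$ rounds in that case, and we do not know whether this can be improved.
Coalitions that recruit members during the execution are also left for future work.

\end{document}
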